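\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Area}{Area}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fol}{\mathscr{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\hd}{\widehat{d}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}

\title[Hyperbolic entropy and Furstenberg entropy]{Hyperbolic entropy and Furstenberg entropy on foliations with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

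\begin{document}

\begin{abstract}
Consider an ergodic harmonic measure $\mu$ of a singular holomorphic foliation by curves on a compact complex manifold. We prove that its upper and lower local hyperbolic entropies are almost everywhere constant, and that they are at least $2+\sqrt{h_D(\mu)}$, where $h_D(\mu)$ is the Furstenberg entropy. The singular set is arbitrary, and neither Brody-hyperbolicity nor completeness of the Poincar\'e metric is assumed. Both the square root and its coefficient are optimal. It follows that a measure of entropy $2$ is invariant, and that the entropy exceeds $2$ for generic foliations of projective spaces.
\end{abstract}

\maketitle

\section{Introduction}

The leaves of a generic holomorphic foliation by curves of degree at least $2$ on $\PP^n$ are hyperbolic, by work of Glutsyuk~\cite{Glu} and Lins Neto~\cite{LN}. Such a foliation has no transverse invariant measure~\cite{Bru}, so its ergodic theory rests on the harmonic measures of Garnett~\cite{Gar}; see~\cite{DNS12,FS}. Two entropies have been attached to these measures. The Furstenberg entropy, brought to foliations by Kaimanovich~\cite{Kai}, quantifies the lack of invariance. The hyperbolic entropy of Dinh, Nguy\^en and Sibony~\cite{DNSI,DNSII} quantifies the speed at which uniformized leaves separate. In this article, we bound the second from below in terms of the first.

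We first fix some notation. Let $\fol=(M,\mathscr{L},E)$ be a holomorphic foliation by curves, with singular set $E$, on a compact Hermitian manifold $M$ with distance $d$. Let $X\subset M\setminus E$ be the union of the hyperbolic leaves. For $x\in X$, let $\phi_x\colon\D\to L_x$ be a uniformization of the leaf through $x$, with $\phi_x(0)=x$. Writing $\D_R$ for the disk of hyperbolic radius $R$ about $0$, the \emph{Bowen distance} is
\[d_R(x,y)=\inf_{\theta\in\mathbb{R}}\ \sup_{\xi\in\cD_R}d\bigl(\phi_x(\xi),\phi_y(e^{i\theta}\xi)\bigr),\qquad x,y\in X.\]
A \emph{harmonic measure} is a probability measure $\mu$ on $X$ whose conditional measures on plaques have positive harmonic densities $f$ with respect to the Poincar\'e area. Its \emph{local entropies} $h^\pm(\mu,x)$ are the upper and lower exponential rates of decay of the measure of the Bowen balls about $x$. Its \emph{entropy} $h(\mu)$ is the growth rate of the number of Bowen balls that cover most of $\mu$. Precise definitions are in Section~\ref{secdef}. The next result extends to some singular foliations a theorem proved in~\cite{DNSI} for smooth compact laminations.

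\begin{thm}[Bacher~{\cite[Theorem~1.2]{Bac1}}]\label{thmBacher}
Assume that $E$ is finite, that $\fol$ is Brody-hyperbolic and that its Poincar\'e metric is complete. If $\mu$ is an ergodic harmonic measure, then the functions $h^\pm(\mu,\cdot)$ are constant almost everywhere and $h(\mu)\geq2$.
\end{thm}

More recently, Bacher~\cite{Bac2} raised the question of the meaning of the minimal value $2$. Using a theorem of Ghys, Langevin and Walczak~\cite{GLW}, he showed that a suspension whose \emph{topological} hyperbolic entropy equals $2$ carries an invariant measure.

We remove the three hypotheses of Theorem~\ref{thmBacher} and we raise its lower bound. The leafwise forms $d\log f$ glue to the \emph{modular form} $\beta$ of $\mu$. The \emph{Furstenberg entropy} is
\[h_D(\mu)=\int|\beta|^2\,d\mu=-\int\Delta_P\log f\,d\mu\in[0,1],\]
where the norm and the Laplacian are those of the Poincar\'e metric of curvature $-1$. It vanishes exactly when the densities are constant on plaques. We then call $\mu$ \emph{invariant}: it is the product of the Poincar\'e area and a holonomy invariant transverse measure.

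\begin{thm}\label{mainthm}
Let $\fol$ be any singular holomorphic foliation by curves on a compact complex manifold, and let $\mu$ be an ergodic harmonic measure. Then the functions $h^\pm(\mu,\cdot)$ are almost everywhere equal to constants $h^\pm(\mu)$, possibly infinite, and
\begin{equation}\label{maineq}
h^+(\mu)\geq h(\mu)\geq h^-(\mu)\geq2+\sqrt{h_D(\mu)}.
\end{equation}
In particular, if $h^-(\mu)=2$, then $\mu$ is invariant.
\end{thm}

The last implication cannot be reversed, in view of the examples of~\cite{Bac2}. The next theorem shows that a universal inequality $h(\mu)\geq2+c\,h_D(\mu)^\alpha$, with $c,\alpha>0$, holds if and only if $c\leq1$ and $\alpha\geq1/2$.

\begin{thm}\label{thmsharp}
Among ergodic harmonic measures of non-singular hyperbolic foliations on compact complex surfaces, there are
\begin{enumerate}
\item one with $h_D=0$ and $h^-=h^+=2$, and one with $h_D=1$ and $h^-=h^+=3$;
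\item a sequence $(\mu_n)$ with $0<h_D(\mu_n)\to0$ and $h^+(\mu_n)\leq2+C\sqrt{h_D(\mu_n)}$, for a constant $C$ independent of $n$.
\end{enumerate}
\end{thm}

Together with results of Brunella~\cite{Bru} and of Deroin, Dupont and Kleptsyn~\cite{DDK}, Theorem~\ref{mainthm} gives the following on projective spaces.

\begin{cor}\label{maincor}
\begin{enumerate}
\item Let $n,d\geq2$. For an open dense set of foliations of degree $d$ on $\PP^n$, every ergodic harmonic measure satisfies $h^-(\mu)>2$.
\item The harmonic measure of the Jouanolou foliation of degree $2$ on $\PP^2$ satisfies $h^-(\mu)\geq3$.
\end{enumerate}
\end{cor}

We now outline the proof. In~\cite{DNSI,Bac1}, constancy comes from comparing $h^\pm$ with transversal entropies. This needs a Bowen ball to contain a leafwise disk of radius about $e^{-R}$, which is where Brody-hyperbolicity enters. We argue differently. A Bowen ball is the projection, along the rotations about $0$, of a set of uniformizations. Moving its center in the leaf amounts to projecting along the rotations about another point. We show that almost every such projection is nearly as large as the initial one. The tool is Kaufman's energy method~\cite{Kau}, in the spirit of Falconer's work on box dimensions of projections~\cite{Fal}. This method loses a factor equal to the number of scales involved, and nothing bounds that number a priori. Holomorphy lets us discard all but $O(R+\log(1/b))$ scales, where $b$ is the measure of a Bowen ball.

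In the lower bound, the term $2$ comes from the plaques. We obtain it with Bacher's idea of counting the scales at which the leaf is close to the singularities, which we apply along three random paths. The new term comes from the leafwise gradient flow of $\log f$. Since $f$ is harmonic, this flow preserves $\mu$. A typical orbit has speed $\int|\beta|\,d\mu$, and its holonomy expands the transverse measure at the rate $\int|\beta|^2d\mu$. Lusin's theorem forces the orbits issued from one Bowen ball to have few itineraries, much as in~\cite{BK}. Hence the transverse measure of the ball decays at a rate at least equal to the ratio of these two integrals, and this ratio is at least $\sqrt{h_D(\mu)}$. The square root is reminiscent of Ledrappier's inequalities between drift, entropy and volume growth~\cite{Led}.

Section~\ref{secdef} contains the definitions and reduces Theorem~\ref{mainthm} and Corollary~\ref{maincor} to two propositions. These are proved in Sections~\ref{secconst} and~\ref{seclower}. Section~\ref{secex} gives the examples of Theorem~\ref{thmsharp}.

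\subsection*{Notation}
The disk $\D$ carries the metric $2|d\xi|/(1-|\xi|^2)$, with distance $d_P$ and area $\Area$. We write $\D_R(\xi)$ for the hyperbolic disk of center $\xi$ and radius $R$, and $A(R)=2\pi(\cosh R-1)$ for its area. Euclidean disks are written $\Delta(\xi,t)$.

Let $G=\Aut(\D)$, $r_\theta(\xi)=e^{i\theta}\xi$ and $\tau_\zeta(\xi)=(\xi+\zeta)/(1+\bar\zeta\xi)$. In the coordinates $g=\tau_\zeta r_\theta$, the measure $dm=d\Area(\zeta)\,d\theta/2\pi$ is a Haar measure. It is invariant under left and right translations and under inversion. We put $G_\rho=\{g\in G;\ d_P(0,g(0))\leq\rho\}$. Thus $G_\rho^{-1}=G_\rho$ and $G_\rho G_{\rho'}\subset G_{\rho+\rho'}$. Elements of $G_1$ distort Euclidean distances in $\D$ by a factor at most $e<3$. The value of a constant $C$ may vary between occurrences.

\section{Harmonic measures and hyperbolic entropy}\label{secdef}

\subsection{Uniformizations of the leaves}
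Let $\hX$ be the set of all uniformizations $\phi\colon\D\to L$ of hyperbolic leaves, with the topology of locally uniform convergence, and put $p(\phi)=\phi(0)$. The group $G$ acts on $\hX$ by $\phi g=\phi\circ g$. If $\chi,\psi\in\hX$ and $\chi(0)=\psi(\zeta)$, then $\chi=\psi g$ for some $g$ with $g(0)=\zeta$.

Put $\eta(x)=\|\phi_x'(0)\|$ on $X$ and $\eta=+\infty$ on the other leaves. Brody-hyperbolicity means that $\eta$ is bounded. In general, $\eta$ is lower semi-continuous~\cite[Theorem~20]{FS}, and we only use that it is Borel. In a flow box, normalize $\phi_x$ to have positive derivative at $0$. Its Taylor coefficients are then given by the leafwise derivatives of $\eta$, so they are Borel in $x$. We can therefore fix a Borel section $x\mapsto\phi_x$ of $p$. The sets that we measure below are Borel sets or Borel images of such. They are thus universally measurable.

\subsection{Harmonic measures and the modular form}
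We call \emph{harmonic} a probability measure $\mu$ on $X$ which, in each flow box $\D\times\mathbb{T}$, has the form
\begin{equation}\label{disint}
\mu=\int_{\mathbb{T}}\bigl(f_t\cdot\Area_t\bigr)\,d\nu(t).
\end{equation}
Here $\Area_t$ is the Poincar\'e area of the leaf restricted to the plaque $\D\times\{t\}$, the function $f_t$ is positive and harmonic, and $\nu$ is $\sigma$-finite. The measures considered in~\cite{DNS12,DNSI,Bac1} are of this kind. We say that $\mu$ is \emph{ergodic} if each Borel union of leaves has measure $0$ or $1$. From now on, $\mu$ is harmonic and ergodic.

By uniqueness of disintegration, changes of flow box preserve the class of $\nu$ and multiply almost every $f_t$ by a constant. After removing from $X$ a negligible Borel union of leaves, the forms $d\log f_t$ therefore define a Borel leafwise $1$-form $\beta$ on $X$; see also~\cite{Gar,Can}. For $\phi\in\hX$, let $H_\phi$ be the positive harmonic function on $\D$ with $H_\phi(0)=1$ and $d\log H_\phi=\phi^*\beta$. We have $H_{\phi g}=(H_\phi\circ g)/H_\phi(g(0))$. Harnack's inequality gives $|\beta|\leq1$, so $\log H_\phi$ is $1$-Lipschitz for $d_P$.

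The leafwise vector field dual to $\beta$ is bounded, so it has a complete flow $\Theta_t\colon X\to X$. Let $\hmu$ be the rotation invariant probability measure on $\hX$ with $p_*\hmu=\mu$. For $B\subset X$, we denote its leafwise $\rho$-neighbourhood by
\[\Nb_\rho(B)=\{y\in X;\ \phi_y(\cD_\rho)\cap B\neq\emptyset\}.\]
The following formulas are elementary consequences of~\eqref{disint}.

\begin{lem}\label{lembasic}
The flow $\Theta_t$ preserves $\mu$. For $S\subset\hX$, $B\subset X$, $g\in G$ and $\rho,s>0$,
\begin{gather}
\hmu(Sg)=\int_SH_\phi(g(0))\,d\hmu(\phi),\label{jac}\\
\int m\{w\in G_\rho;\ \psi w\in S\}\,d\hmu(\psi)=A(\rho)\,\hmu(S),\label{avG}\\
\int\Area\bigl(\cD_\rho\cap\phi_y^{-1}(B)\bigr)\,d\mu(y)=A(\rho)\,\mu(B),\label{avD}\\
A(s)\,\mu(\Nb_\rho(B))\leq A(\rho+s)\,\mu(\Nb_s(B)).\label{nbhd}
\end{gather}
\end{lem}

\begin{proof}
The maps $\Theta_t$ and $\phi\mapsto\phi g$ are Borel bijections that move points along leafwise paths. Cut the source into countably many Borel pieces, on each of which these paths follow one chain of flow boxes. If we transport $\nu$ from the first box to the last, the densities in the last box are the continuations of the initial ones. So the Jacobian of the map is its leafwise Jacobian times $\exp\int\beta$, the integral being taken along the path. Right translation preserves $m$, which gives~\eqref{jac}. For $\Theta_t$, the divergence of the vector field is $\Delta_P\log f=-|\beta|^2$, while $\beta$ evaluated on it is $|\beta|^2$. The two factors cancel.

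By~\eqref{jac}, the left side of~\eqref{avG} is $\int_S\int_{G_\rho}H_\phi(w^{-1}(0))\,dm(w)\,d\hmu(\phi)$. The mean value property gives~\eqref{avG}, and~\eqref{avD} is the case $S=p^{-1}(B)$. Finally, if $y\in\Nb_\rho(B)$, then $\cD_{\rho+s}\cap\phi_y^{-1}(\Nb_s(B))$ contains a disk of radius $s$. So~\eqref{nbhd} follows from~\eqref{avD}.
\end{proof}

By~\eqref{avD}, a Borel set is negligible if and only if it has zero area in almost every leaf.

\subsection{Bowen balls and entropies}
For $\phi,\psi\in\hX$, put $\hd_R(\phi,\psi)=\sup_{\cD_R}d(\phi,\psi)$. Then
\begin{equation}\label{shift}
\hd_R(\phi g,\psi g)\leq\hd_{R+\rho}(\phi,\psi),\qquad g\in G_\rho.
\end{equation}
Let $B_R(x,\eps)=\{y\in X;\ d_R(x,y)<\eps\}$. Trying the rational angles in turn, we get a Borel map $\sigma\colon B_R(x,\eps)\to\hX$ with $p(\sigma(y))=y$ and $\hd_R(\sigma(y),\phi_x)<\eps$. We call it a \emph{lift} of the Bowen ball.

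Let $N(R,\eps,\delta)$ be the least number of balls $B_R(\cdot,\eps)$ whose union has measure at least $1-\delta$. The entropies of~\cite{DNSI} are
\begin{gather*}
h(\mu)=\sup_{\delta,\eps}\limsup_{R\to\infty}\frac1R\log N(R,\eps,\delta),\qquad h^\pm(\mu,x)=\sup_{\eps>0}h^\pm(\mu,x,\eps),
\end{gather*}
where $h^+(\mu,x,\eps)$ and $h^-(\mu,x,\eps)$ are the upper and lower limits of $-\frac1R\log\mu(B_R(x,\eps))$ as $R\to\infty$. By monotonicity, these limits can be computed along any increasing unbounded sequence with bounded gaps. Considering a maximal $\eps$-separated subset gives the usual covering lemma.

\begin{lem}\label{lemcover}
If $\mu(B_R(x,\eps/2))\geq\lambda>0$ for all $x\in W$, then $W$ is covered by at most $1/\lambda$ balls $B_R(x,\eps)$ with $x\in W$.
\end{lem}

The leafwise size of a Bowen ball is controlled by the sets
\[V_R(x,\eps)=\{g\in G_1;\ \hd_R(\phi_xg,\phi_x)<\eps\},\qquad P_R(x,\eps)=\{g(0);\ g\in V_R(x,\eps)\}.\]

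\begin{lem}\label{lemplaque}
If $B\subset B_{R+1}(x,\eps)$ and $0<s\leq1/2$, then
\[A(s)\,\mu(B)\leq\Area\bigl(\cD_{2s}\cap P_R(x,2\eps)\bigr)\,\mu(\Nb_s(B)).\]
\end{lem}

\begin{proof}
We use~\eqref{avD} with $\rho=s$. The set $\cD_s\cap\phi_y^{-1}(B)$ is empty unless $y\in\Nb_s(B)$. In that case, we move one of its points to the origin. The set becomes a subset of $\cD_{2s}\cap\psi^{-1}(B)$, for some $\psi$ with $\hd_{R+1}(\psi,\phi_x)<\eps$. Each point of the latter set is $g(0)$ for some $g\in G_1$ with $\hd_R(\psi g,\phi_x)<\eps$. By~\eqref{shift}, $\hd_R(\psi g,\phi_xg)<\eps$. Hence $g\in V_R(x,2\eps)$.
\end{proof}

\subsection{Reduction to two propositions}

\begin{prop}\label{propconst}
The functions $h^\pm(\mu,\cdot)$ are constant $\mu$-almost everywhere.
\end{prop}

\begin{prop}\label{proplower}
We have $h^-(\mu)\geq2$. If $h_D(\mu)>0$, then
\[h^-(\mu)\geq2+\frac{\int|\beta|^2\,d\mu}{\int|\beta|\,d\mu}.\]
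\end{prop}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Since $\int|\beta|\,d\mu\leq\sqrt{h_D(\mu)}$, the propositions give the constancy and the last inequality of~\eqref{maineq}. The other two are standard, see~\cite[Proposition~4.5]{DNSI}, and we recall why.

Let $\alpha<h^-(\mu)$. There are $\eps>0$ and a set $Y$ with $\mu(Y)>3/4$ such that $\mu(B_R(y,2\eps))\leq e^{-\alpha R}$ for all large $R$ and all $y\in Y$. A ball $B_R(x,\eps)$ meeting $Y$ then has measure at most $e^{-\alpha R}$. So $N(R,\eps,1/2)\geq e^{\alpha R}/4$.

Let now $\alpha>h^+(\mu)$ and $\eps,\delta>0$. For large $R$, the set where $\mu(B_R(y,\eps/2))\geq e^{-\alpha R}$ has measure at least $1-\delta$. Lemma~\ref{lemcover} gives $N(R,\eps,\delta)\leq e^{\alpha R}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
The foliations in an open dense set have finitely many singularities, are Brody-hyperbolic~\cite{Glu,LN,DNSII}, and direct no non-zero positive closed current~\cite{Bru}. Suppose that such a foliation has a harmonic measure with $h_D(\mu)=0$. The expressions $\int f_t\,[\D\times\{t\}]\,d\nu(t)$ then define a non-zero directed positive closed current on $\PP^n\setminus E$. Its mass is a constant multiple of $\int\eta^2d\mu$, hence finite. By the Skoda--El Mir theorem, its trivial extension to $\PP^n$ is closed. This contradiction proves (1).

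Consider a foliation of degree $d\geq2$ on $\PP^2$ with hyperbolic singularities and no directed positive closed current. By~\cite{DDK}, its unique harmonic current has transverse dimension $\frac{d-1}{d+2}h_D(\mu)$, and for the Jouanolou foliation of degree $2$ this dimension is $1/4$. Thus $h_D(\mu)=1$ in that case, which gives (2).
\end{proof}

\section{Proof of Proposition~\ref{propconst}}\label{secconst}

\subsection{Reduction to a projection estimate}
The proposition follows from an inequality that holds at every point of $X$.

\begin{lem}\label{lemproj}
Let $x\in X$ and let $\eps>0$ be small enough. There is $C>0$ such that, whenever $R\geq3$ and $b_R:=\mu(B_{R+5}(x,\eps))>0$,
\[\int_{\D_1}\frac{d\Area(\zeta)}{\mu\bigl(B_{R-1}(\phi_x(\zeta),2\eps)\bigr)}\leq C\,\frac{R+\log(1/b_R)}{b_R}.\]
\end{lem}

\begin{proof}[Proof of Proposition~\ref{propconst}]
Suppose that $b_R>0$ for all $R$. By Markov's inequality and the Borel--Cantelli lemma, for almost every $\zeta\in\D_1$ and all large integers $R$,
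\[\mu\bigl(B_{R-1}(\phi_x(\zeta),2\eps)\bigr)\geq\frac{b_R}{R^2\,(R+\log(1/b_R))}.\]
Hence $h^\pm(\mu,\phi_x(\zeta),2\eps)\leq h^\pm(\mu,x,\eps)$. This is also true if some $b_R$ vanishes, as the right side is then infinite. Letting $\eps\to0$ along a sequence, we get $h^\pm(\mu,\phi_x(\zeta))\leq h^\pm(\mu,x)$ for every $x\in X$ and almost every $\zeta\in\D_1$.

Let $\phi\in\hX$ and $u=h^\pm(\mu,\phi(\cdot))$. By Fubini's theorem and symmetry, $u(\xi)=u(\xi')$ for almost every pair with $d_P(\xi,\xi')<1$. So $u$ is almost everywhere constant on each disk of radius $1/2$, and therefore on $\D$. This constant defines a Borel function on $X$ which is constant on leaves. It equals $h^\pm(\mu,\cdot)$ almost everywhere by~\eqref{avD}, and we conclude by ergodicity.
\end{proof}

\subsection{Growth of the derivative of a uniformization}
Since $M$ is compact, there are constants $\eps_0,c_0\in(0,1)$ and $K>1$, depending only on $M$ and its metric, such that the following holds for all $T>0$ and all holomorphic maps $f_1,f_2\colon\Delta(\xi,1/T)\to M$.
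\begin{enumerate}
\item[(a)] If $\|f_1'\|\leq3T$ and $d(f_1,f_2)\leq2\eps_0$ on this disk, then $\|f_2'(\xi)\|<KT/3$.
\item[(b)] If $\|f_1'\|\leq K^2T$ on this disk and $\|f_1'(\xi)\|=T$, then $d(f_1(\xi),f_1(\xi'))\geq c_0T|\xi-\xi'|$ whenever $|\xi-\xi'|\leq c_0/T$.
\end{enumerate}
Indeed, we may rescale so that $T=1$. In (a), $f_2$ sends $\Delta(\xi,\eps_0)$ into a ball of radius $5\eps_0$, which lies in a chart, and Cauchy's estimate applies. In (b), Cauchy's estimate bounds $f_1''$ near $\xi$ in a chart, and we use Taylor's formula.

Fix $x\in X$ and $\eps\leq\eps_0$. Write $\phi=\phi_x$ and
\[\Lambda(a)=\max_{|\xi|\leq a}\|\phi'(\xi)\|,\qquad0\leq a<1.\]
For $R\geq3$ with $b_R>0$, let $r=\tanh(R/2)$ be the Euclidean radius of $\D_R$ and put
\begin{equation}\label{deft}
t=c\,e^{-R}b_R.
\end{equation}
The constant $c\in(0,1)$ is independent of $R$. We take it so small that $\|\phi'\|<1/t$ on $\cD_3$ and $\Delta(0,r+2t)\subset\D_{R+1}$. The next lemma says that a sudden increase of $\Lambda$ would make the Bowen ball too thin.

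\begin{lem}\label{lemjump}
If $c$ is small enough, then $\Lambda(a+t)\leq K^2\Lambda(a)$ for all $a\leq r$ such that $\Lambda(a)\geq1/t$.
\end{lem}

\begin{proof}
Put $T=\Lambda(a)$ and suppose that $\|\phi'(\xi_0)\|>K^2T$ at some point with $|\xi_0|\leq a+t$. The closed set $Z=\{\|\phi'\|\geq KT\}$ is disjoint from $\cD_3$. Let $g\in V_{R+4}(x,2\eps)$.

Apply (a) at $\xi_0$ to $f_1=\phi g$ and $f_2=\phi$, with $KT$ in place of $T$. It shows that $g^{-1}(Z)$ meets $\Delta(\xi_0,t)\subset\Delta(0,a+2t)$. Apply (a) to $f_1=\phi$ and $f_2=\phi g$ at the points of $\Delta(0,a-t)$. It shows that $g^{-1}(Z)$ does not meet that disk. As $d_P(g(0),Z)=d_P(0,g^{-1}(Z))$, we obtain
\begin{equation}\label{level}
|d_P(\zeta,Z)-d_P(0,a)|\leq Ce^Rt,\qquad\zeta\in P_{R+4}(x,2\eps),
\end{equation}
with an absolute constant $C$.

Let $Z_1,\dots,Z_4$ be the parts of $Z$ in the four closed quadrants, and let $v_j$ be the Euclidean unit vector bisecting the $j$-th quadrant. For $\xi\in Z_j$, the derivative of $d_P(\cdot,\xi)$ at $0$ along $v_j$ is at most $-\sqrt2$. These functions have uniformly bounded second derivatives on $\cD_1$. So there is an absolute $s_0\in(0,1/2]$ such that their derivatives along $v_j$ are at most $-1$ on $\cD_{2s_0}$. If $Z_j\neq\emptyset$, their infimum $d_P(\cdot,Z_j)$ therefore decreases at least at unit rate along the chords of $\cD_{2s_0}$ directed by $v_j$.

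Since $d_P(\cdot,Z)=\min_jd_P(\cdot,Z_j)$, Fubini's theorem and~\eqref{level} show that $\cD_{2s_0}\cap P_{R+4}(x,2\eps)$ has area at most $Ce^Rt$. Lemma~\ref{lemplaque} then gives $b_R\leq Ce^Rt=Cc\,b_R$, with $C$ absolute. This is impossible if $Cc<1$.
\end{proof}

Let $r_{\zeta,\theta}=\tau_\zeta r_\theta\tau_\zeta^{-1}$ be the rotation of angle $\theta\in[-\pi,\pi]$ about $\zeta$. We deduce that a whole range of angles is detected by $\phi$.

\begin{lem}\label{lemgap}
There are $\eps_1>0$ and $C_1>1$, depending only on $M$ and its metric, with the following property. If $\zeta\in\D_1$ and $C_1/\Lambda(r)\leq|\theta|\leq t/C_1$, then there is $\xi\in\D_R$ such that $r_{\zeta,\theta}(\xi)\in\D_R$ and $d\bigl(\phi(\xi),\phi(r_{\zeta,\theta}(\xi))\bigr)\geq\eps_1$.
\end{lem}

\begin{proof}
Take $C_1>\max(3/c_0,K^2)$ and put $T=c_0/(3|\theta|)$. Then $T>1/t$ and $K^2T<\Lambda(r)$. Choose $a<r$ with $\Lambda(a)=T$, and $\xi$ with $|\xi|\leq a$ and $\|\phi'(\xi)\|=T$. By Lemma~\ref{lemjump}, $\Lambda(a+t)\leq K^2T<\Lambda(r)$. Thus $\Delta(\xi,1/T)\subset\D_R$, and $\|\phi'\|\leq K^2T$ on this disk.

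As $\xi\notin\D_3$, we have $|\tau_\zeta^{-1}(\xi)|\geq\tanh1$. Hence $|\theta|/6\leq|r_{\zeta,\theta}(\xi)-\xi|\leq3|\theta|=c_0/T$. Property (b) gives the result with $\eps_1=c_0^2/18$.
\end{proof}

\subsection{End of proof of Lemma~\ref{lemproj}}
Assume $\eps\leq\min(\eps_0,\eps_1/4)$. Here constants may depend on $x$ and $\eps$, but not on $R$. Let $\sigma$ be a lift of $B_R(x,\eps)$, and put
\[\omega=\frac{\eps}{\max(1,\Lambda(r))},\qquad S=\{\sigma(y)r_\theta;\ y\in B_R(x,\eps),\ |\theta|\leq\omega\}.\]
Every $\psi\in S$ satisfies $\hd_R(\psi,\phi)<2\eps$. The set $S$ meets each fiber of $p$ in a set of normalized length $0$ or $\omega/\pi$, and $\hmu(S)\geq\omega b_R/\pi$.

We claim that for all $\psi\in S$,
\begin{equation}\label{energy}
\int_{\D_1}\int_{-\pi}^{\pi}\one_S(\psi r_{\zeta,\theta})\,d\theta\,d\Area(\zeta)\leq C\omega\log(1/t).
\end{equation}
The angles $|\theta|\leq C_1\omega/\eps$ contribute at most $C\omega$. The angles $C_1\omega/\eps\leq|\theta|\leq t/C_1$ contribute nothing. Indeed, if this range is not empty, then $\omega/\eps=1/\Lambda(r)$ and Lemma~\ref{lemgap} provides a point $\xi$. If $\psi$ and $\psi r_{\zeta,\theta}$ were both in $S$, then $\psi(r_{\zeta,\theta}(\xi))$ would be at distance less than $2\eps$ from both $\phi(r_{\zeta,\theta}(\xi))$ and $\phi(\xi)$. This contradicts $4\eps\leq\eps_1$.

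The remaining angles are covered by $C\log(1/t)$ ranges $\lambda/2\leq|\theta|\leq\lambda$ with $\lambda\leq\pi$. The map $(\zeta,\theta)\mapsto r_{\zeta,\theta}$ is injective for $0<|\theta|<\pi$. By Weyl's integration formula, it pulls $m$ back to a constant multiple of $\sin^2(\theta/2)\,d\Area(\zeta)\,d\theta$. Moreover, $r_{\zeta,\theta}\in G_{2\lambda}$ if $\zeta\in\D_1$ and $|\theta|\leq\lambda$. So each range contributes at most
\[C\lambda^{-2}\,m\{g\in G_{2\lambda};\ \psi g\in S\}\leq C\lambda^{-2}A(2\lambda)\,\omega\leq C\omega.\]
This proves~\eqref{energy}.

Fix $\zeta\in\D_1$ and let $F(y)$ be the normalized length of $S\tau_\zeta\cap p^{-1}(y)$. By~\eqref{shift}, $F$ vanishes outside $B_{R-1}(\phi(\zeta),2\eps)$. By~\eqref{jac}, $\int F\,d\mu=\hmu(S\tau_\zeta)\geq e^{-1}\hmu(S)$ and
\[\int F^2d\mu=\int_{S\tau_\zeta}\int_{-\pi}^{\pi}\one_{S\tau_\zeta}(\chi r_\theta)\,\frac{d\theta}{2\pi}\,d\hmu(\chi)\leq e\int_S\int_{-\pi}^{\pi}\one_S(\psi r_{\zeta,\theta})\,\frac{d\theta}{2\pi}\,d\hmu(\psi).\]
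The Cauchy--Schwarz inequality gives
\[\frac1{\mu\bigl(B_{R-1}(\phi(\zeta),2\eps)\bigr)}\leq\frac{C}{\hmu(S)^2}\int_S\int_{-\pi}^{\pi}\one_S(\psi r_{\zeta,\theta})\,d\theta\,d\hmu(\psi).\]
By~\eqref{energy}, the integral of the right side over $\D_1$ is at most $C\omega\log(1/t)/\hmu(S)\leq C\log(1/t)/b_R$. In view of~\eqref{deft}, the lemma follows.\qed

\section{Proof of Proposition~\ref{proplower}}\label{seclower}

Instead of removing neighbourhoods of $E$, we use the Borel sets
\[X_k=\bigl\{y\in X;\ d_P(\zeta,\zeta')\leq k\,d(\phi_y(\zeta),\phi_y(\zeta'))\ \text{for all}\ \zeta,\zeta'\in\cD_{1/k}\bigr\},\qquad k\geq1.\]
They do not depend on the choice of the $\phi_y$. They increase to $X$, since each $\phi_y$ is an immersion.

\subsection{The plaquewise estimate}
The count of scales in the next proof is adapted from the subsets with prescribed steps of~\cite{Bac1}.

\begin{lem}\label{lemtwo}
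For almost every $x$ and every $\delta>0$, there is $\eps>0$ such that $\Area(P_R(x,\eps))\leq e^{-(2-\delta)R}$ for all large $R$.
\end{lem}

\begin{proof}
Consider the random walk on $\D$ with $\zeta_0=0$ and $\zeta_{n+1}$ uniformly distributed in $\D_1(\zeta_n)$. It is the image of $0$ under a product of independent uniform elements of $G_1$. By Furstenberg's theorem~\cite{Fur}, almost surely $d_P(0,\zeta_n)/n$ tends to a positive constant and $\zeta_n$ tends to a point of $\partial\D$. This point is uniformly distributed, by symmetry.

If $x$ has law $\mu$, then $(\phi_x(\zeta_n))$ is a stationary Markov chain by~\eqref{avD}. By Birkhoff's theorem, its frequency of visits to $X\setminus X_k$ exists almost surely and has mean $\mu(X\setminus X_k)$. This frequency decreases with $k$, so it tends to $0$ almost surely. For almost every $x$, we can thus fix three trajectories that have all these properties and have distinct limits in $\partial\D$. Write $\phi=\phi_x$.

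For $j\geq1$ and $i\in\{1,2,3\}$, let $\xi_j^i$ be the first point of the $i$-th trajectory outside $\D_j$. Then $j\leq d_P(0,\xi_j^i)<j+1$. These points are distinct for distinct $j$, and $\xi^i_j$ is reached at time $O(j)$. Call $j$ \emph{good} if the three points $\phi(\xi_j^i)$ lie in $X_k$. Given $\delta'>0$, we can choose $k$ such that the other integers have upper density less than $\delta'$.

On $G_1$, use the distance $\|g-g'\|=\sup_\D|g-g'|$, which is equivalent to a Riemannian one. The function $g-g'$ is a polynomial of degree at most $2$ divided by a function whose modulus is between $1/4$ and $4$. As the three limits are distinct, Lagrange interpolation shows that $\|g-g'\|$ is comparable to $\max_i|g(\xi_j^i)-g'(\xi_j^i)|$, uniformly for $j$ larger than some $j_0$. The points $g(\xi^i_j)$ and $g'(\xi^i_j)$ are at hyperbolic distance $j+O(1)$ from $0$. So there is $C_2>1$ such that, if $j\geq j_0$ and $\|g-g'\|\leq e^{-j}$,
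\begin{equation}\label{three}
C_2^{-1}e^j\|g-g'\|\leq\max_id_P\bigl(g(\xi_j^i),g'(\xi_j^i)\bigr)\leq C_2e^j\|g-g'\|.
\end{equation}

Put $\gamma=1/(C_2k)$ and $\eps=\gamma/(2eC_2k)$. Let $j\in[j_0,R-2]$ be good and let $g,g'\in V_R(x,\eps)$ satisfy $\|g-g'\|\leq\gamma e^{-j}$. For $\xi=\xi_j^i$, put $\xi'=g^{-1}g'(\xi)$. By~\eqref{three}, $d_P(\xi,\xi')\leq1/k$, so both points are in $\cD_R$. Since $g(\xi')=g'(\xi)$, we have $d(\phi(\xi),\phi(\xi'))<2\eps$. As $\phi(\xi)\in X_k$, it follows that $d_P(\xi,\xi')\leq2k\eps$. Using~\eqref{three} again, we get $\|g-g'\|\leq\gamma e^{-j-1}$.

Thus, for such a good $j$, a subset of $V_R(x,\eps)$ of diameter at most $\gamma e^{-j}$ has in fact diameter at most $\gamma e^{-j-1}$. For any other $j$, such a subset splits into $C_3$ subsets of diameter at most $\gamma e^{-j-1}$, with $C_3$ absolute. By induction on $j$, for large $R$, the set $V_R(x,\eps)$ is covered by $C\,C_3^{\delta'R}$ sets of diameter at most $Ce^{-R}$, with $C$ independent of $R$. Hence $\Area(P_R(x,\eps))\leq C\,C_3^{\delta'R}e^{-2R}$. It remains to choose $\delta'$ with $\delta'\log C_3<\delta$.
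\end{proof}

Lemmas~\ref{lemplaque} and~\ref{lemtwo} already give $h^-(\mu)\geq2$. To go further, we must bound the factor $\mu(\Nb_s(B))$ in Lemma~\ref{lemplaque}, which plays the role of the transverse measure of $B$.

\subsection{Expansion of the transverse measure}
It is essential below that the constant $C$ depends neither on $k$ nor on $T$.

\begin{lem}\label{lemstep}
There is an absolute constant $C$ with the following property. Let $k,T\geq1$ and $s=1/(8k)$, and let $\eps>0$ be small enough in terms of $k$ and $T$. Let $g\in G_{T+1}$ and $S\subset\hX$ be such that $p(Sg)\subset X_k$ and $Sg$ has diameter at most $2\eps$ for $\hd_1$. Then
\[\inf_{\chi\in S}H_\chi(g(0))\cdot\mu\bigl(\Nb_s(p(S))\bigr)\leq C\,\mu\bigl(\Nb_s(p(Sg))\bigr).\]
\end{lem}

\begin{proof}
Let $U=U^{-1}$ be a closed ball about the identity for a left invariant Riemannian metric on $G$, and put $U_g=g^{-1}Ug$. We take $U$ so small that $m(U^3)\leq28\,m(U)$ and $U_g\subset G_s$ for all $g\in G_{T+1}$. We then take $\eps$ so small that any $v\in G$ which moves each point of $\cD_{4s}$ by at most $2k\eps$ lies in all these $U_g$. Both choices are possible because $G_{T+1}$ is compact.

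If $p(\psi)\in\Nb_s(p(S))$, then $\psi w\in S$ for some $w\in G_s$, and $\psi wU\subset SU$. So~\eqref{avG} gives
\begin{equation}\label{step1}
m(U)\,\mu\bigl(\Nb_s(p(S))\bigr)\leq A(2s)\,\hmu(SU).
\end{equation}
For $\chi\in S$ and $u\in U$, we have $H_{\chi u}(g(0))=H_\chi(ug(0))/H_\chi(u(0))$. As $u$ moves both $0$ and $g(0)$ by at most $s$, formula~\eqref{jac} gives
\begin{equation}\label{step2}
e^{-2s}\inf_{\chi\in S}H_\chi(g(0))\cdot\hmu(SU)\leq\hmu(SUg).
\end{equation}

Finally, let $W_\psi=\{w\in G_s;\ \psi w\in SUg\}$. As $SUg=SgU_g$, this set is empty unless $p(\psi)\in\Nb_{2s}(p(Sg))$. Let $w_1,w_2\in W_\psi$ and write $\psi w_i=\chi_iv_i$, with $\chi_i\in Sg$ and $v_i\in U_g$. Then $\chi_2=\chi_1v$, where $v=v_1w_1^{-1}w_2v_2^{-1}\in G_{4s}$. Since $p(\chi_1)\in X_k$ and $8s=1/k$,
\[d_P(\zeta,v(\zeta))\leq k\,d(\chi_1(\zeta),\chi_2(\zeta))\leq2k\eps,\qquad\zeta\in\cD_{4s}.\]
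Hence $v\in U_g$ and $w_1^{-1}w_2\in U_g^3$. It follows that $m(W_\psi)\leq m(U^3)$. By~\eqref{avG} and~\eqref{nbhd},
\begin{equation}\label{step3}
A(s)\,\hmu(SUg)\leq28\,m(U)\,\frac{A(3s)}{A(s)}\,\mu\bigl(\Nb_s(p(Sg))\bigr).
\end{equation}
We combine~\eqref{step1}, \eqref{step2} and~\eqref{step3}, noting that $A(3s)/A(s)$ is bounded for $s\leq1$.
\end{proof}

\subsection{Dynamical setup}
Assume that $h_D=h_D(\mu)>0$ and put $\ell=\int|\beta|\,d\mu>0$. Fix $\delta\in(0,1/2)$, then $k$ with $\mu(X_k)>1-\delta$, and put $s=1/(8k)$. Fix any $T\geq1$ with $e^{-T}\leq A(s)$. Define
\[a(y)=\int_0^T|\beta|^2(\Theta_ty)\,dt,\qquad l(y)=\int_0^T|\beta|(\Theta_ty)\,dt.\]
These functions take values in $[0,T]$. By Lemma~\ref{lembasic}, their means are $Th_D$ and $T\ell$.

For $\psi\in\hX$, let $F_\psi\colon\D\to\D$ be the time $T$ map of the gradient flow of $\log H_\psi$. It lifts $\Theta_T$ and satisfies $F_{\psi g}=g^{-1}F_\psi g$. Moreover,
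\begin{equation}\label{flow}
\log H_\psi(F_\psi(0))=a(p(\psi)),\qquad d_P(0,F_\psi(0))\leq l(p(\psi)).
\end{equation}

By Lusin's theorem, there is a compact set $Q\subset X_k$ with $\mu(Q)>1-\delta$ on which $y\mapsto(\phi_y,F_{\phi_y}(0),a(y))$ is continuous. Then $p^{-1}(Q)$ is compact. By the identity theorem, $\hd_1$ is a distance on this set. It is continuous, so it defines the topology. We can therefore choose $\eps>0$ satisfying the three conditions below; the last one comes from Lemma~\ref{lemtwo}.
\begin{enumerate}
\item[(i)] Lemma~\ref{lemstep} applies.
\item[(ii)] If $\chi,\chi'\in p^{-1}(Q)$ and $\hd_1(\chi,\chi')\leq2\eps$, then $d_P(F_\chi(0),F_{\chi'}(0))\leq1$ and $|a(p(\chi))-a(p(\chi'))|\leq1$.
\item[(iii)] There are $R_*$ and a set $Z$ of positive measure such that $\Area(P_R(x,2\eps))\leq e^{-(2-\delta)R}$ for all $x\in Z$ and all integers $R\geq R_*$.
\end{enumerate}

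We now add a bounded noise to the flow. Given $\psi\in\hX$, let $\xi_0=0$ and let $\xi_{j+1}$ be uniformly distributed in $\D_1(F_\psi(\xi_j))$. Then $y_j=\psi(\xi_j)$ is a Markov chain on $X$, whose law depends only on $y_0=p(\psi)$. Its transition operator is $u\mapsto(\mathcal{A}u)\circ\Theta_T$, where $\mathcal{A}u(y)$ is the mean of $u\circ\phi_y$ on $\D_1$. By Lemma~\ref{lembasic}, $\mu$ is stationary.

The chain is also ergodic. Indeed, suppose that $(\mathcal{A}\one_B)\circ\Theta_T=\one_B$ almost everywhere. Then $\mathcal{A}\one_B$ takes almost everywhere the values $0$ and $1$. As it is continuous along leaves, it is constant on almost every leaf. By ergodicity of $\mu$, we get $\mu(B)=\int\mathcal{A}\one_B\,d\mu\in\{0,1\}$.

The \emph{index set} of a sequence $(y_0,\dots,y_n)$ is $J=\{0\leq j<n;\ y_j,y_{j+1}\in Q\}$. We call the sequence \emph{typical} if
\begin{equation}\label{typical}
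\sum_{j<n}l(y_j)\leq n(T\ell+1),\qquad\sum_{j<n}a(y_j)\geq n(Th_D-1),\qquad\#J\geq(1-2\delta)n.
\end{equation}
Let $Y_n$ be the set of starting points for which $(y_0,\dots,y_n)$ is typical with probability at least $1/2$. By Birkhoff's theorem, almost every point belongs to $Y_n$ for all large $n$. Put
\[R_n=\lceil n(T\ell+2)\rceil+1.\]
By~\eqref{flow}, $d_P(\xi_j,\xi_{j+1})\leq l(y_j)+1$. So $\xi_0,\dots,\xi_n$ lie in $\cD_{R_n-1}$ when the sequence is typical.

\begin{lem}\label{lemball}
There is an absolute constant $C_4$ such that, for all large $n$ and all $x\in Z$,
\[\mu\bigl(B_{R_n}(x,\eps)\cap Y_n\bigr)\leq\alpha_n:=A(s)^{-1}C_4^n\exp\bigl(-(2-\delta)R_n-(h_D-8\delta)Tn\bigr).\]
\end{lem}

\begin{proof}
In this proof, all constants $C$ are absolute. Let $\sigma$ be a lift of $B=B_{R_n}(x,\eps)$. By~\eqref{shift},
\begin{equation}\label{close}
\hd_1\bigl(\sigma(y)\tau_\xi,\sigma(y')\tau_\xi\bigr)<2\eps,\qquad y,y'\in B,\quad\xi\in\cD_{R_n-1}.
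\end{equation}
Let $J\subset\{0,\dots,n-1\}$ with $\#J\geq(1-2\delta)n$, let $\boldsymbol\xi=(\xi_1,\dots,\xi_n)\in\D^n$, and put $\xi_0=0$. Denote by $B(J,\boldsymbol\xi)$ the set of $y\in B$ such that, for $\psi=\sigma(y)$, we have $\xi_{j+1}\in\D_1(F_\psi(\xi_j))$ for all $j<n$, and $(\psi(\xi_j))_{j\leq n}$ is typical with index set $J$. By the definition of $Y_n$ and Fubini's theorem,
\begin{equation}\label{fubini}
\mu(B\cap Y_n)\leq2A(1)^{-n}\sum_J\int_{\D^n}\mu(B(J,\boldsymbol\xi))\,d\Area^{\otimes n}(\boldsymbol\xi).
\end{equation}

We first bound the volume of $\Xi_J=\{\boldsymbol\xi;\ B(J,\boldsymbol\xi)\neq\emptyset\}$. Consider the elements of $\Xi_J$ with given $\xi_1,\dots,\xi_j$. Their coordinate $\xi_{j+1}$ lies in $\D_{T+1}(\xi_j)$. If $j\in J$, then~\eqref{close} and (ii) show that the corresponding points $F_{\sigma(y)}(\xi_j)$ are at distance at most $1$ from each other. In that case, $\xi_{j+1}$ lies in a fixed disk of radius $2$. Integrating one coordinate at a time, we get
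\begin{equation}\label{volume}
\Area^{\otimes n}(\Xi_J)\leq A(2)^nA(T+1)^{2\delta n}\leq C^ne^{2\delta Tn}.
\end{equation}

Next, fix $\boldsymbol\xi\in\Xi_J$ and put $B'=B(J,\boldsymbol\xi)$. Choose $y\in B'$ and let $y_j=\sigma(y)(\xi_j)$. Define
\[S_j=\sigma(B')\tau_{\xi_j},\qquad g_j=\tau_{\xi_j}^{-1}\tau_{\xi_{j+1}}\in G_{T+1},\qquad m_j=\mu\bigl(\Nb_s(p(S_j))\bigr).\]
Then $S_{j+1}=S_jg_j$ and $m_0=\mu(\Nb_s(B'))$.

Let $j\in J$ and $\chi\in S_j$. We have $d_P(g_j(0),F_\chi(0))<1$. By~\eqref{flow}, \eqref{close} and (ii),
\[\log H_\chi(g_j(0))\geq a(p(\chi))-1\geq a(y_j)-2.\]
Moreover, $p(S_{j+1})\subset Q\subset X_k$, and $S_{j+1}$ has diameter at most $2\eps$ by~\eqref{close}. Lemma~\ref{lemstep} gives
\[m_j\leq Ce^{-a(y_j)}m_{j+1},\qquad j\in J.\]
For the other indices, we use $\Nb_s(p(S_j))\subset\Nb_{T+1+s}(p(S_{j+1}))$. By~\eqref{nbhd} and the choice of $T$,
\[m_j\leq\frac{A(T+2)}{A(s)}\,m_{j+1}\leq Ce^{2T}m_{j+1}\leq Ce^{3T-a(y_j)}m_{j+1},\qquad j\notin J.\]
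We multiply these inequalities. Since $m_n\leq1$, condition~\eqref{typical} yields $m_0\leq C^ne^{-(h_D-6\delta)Tn}$. If $R_n-1\geq R_*$, Lemma~\ref{lemplaque} and (iii) now give
\begin{equation}\label{piece}
\mu(B')\leq A(s)^{-1}C^ne^{-(2-\delta)R_n}e^{-(h_D-6\delta)Tn}.
\end{equation}
There are at most $2^n$ sets $J$. The lemma follows from~\eqref{fubini}, \eqref{volume} and~\eqref{piece}.
\end{proof}

\subsection{End of proof of Proposition~\ref{proplower}}
It remains to remove $Y_n$ from Lemma~\ref{lemball}. Let
\[W_n=\{x\in Z;\ \mu(B_{R_n}(x,\eps/2))\geq n^2\alpha_n\}.\]
Lemmas~\ref{lemcover} and~\ref{lemball} give $\mu(W_n\cap Y_n)\leq n^{-2}$ for large $n$. By the Borel--Cantelli lemma, almost every point lies in only finitely many $W_n\cap Y_n$, and hence in only finitely many $W_n$. As $R_n/n\to T\ell+2$, almost every $x\in Z$ satisfies
\[h^-(\mu,x)\geq2-\delta+\frac{(h_D-8\delta)T-\log C_4}{T\ell+2}.\]
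Since $\mu(Z)>0$, Proposition~\ref{propconst} shows that this is a lower bound for $h^-(\mu)$. The constant $C_4$ is absolute. Letting $T\to\infty$ and then $\delta\to0$, we obtain $h^-(\mu)\geq2+h_D/\ell$.\qed

\section{Proof of Theorem~\ref{thmsharp}}\label{secex}

\subsection{Suspensions and equality cases}
Let $\Sigma=\Gamma\backslash\D$ be a compact Riemann surface and let $\rho\colon\Gamma\to\Aut(\PP^1)$ be a homomorphism. The compact surface $M=\Gamma\backslash(\D\times\PP^1)$ is foliated by the images of the disks $\D\times\{z\}$. This foliation is non-singular and hyperbolic, and it has ergodic harmonic measures~\cite{Gar}. We need a simple upper bound; see~\cite{Bac2} for general comparisons between the entropy of a suspension and that of its holonomy.

\begin{lem}\label{lemupper}
Suppose that each $\rho(\gamma)$ is $Ce^{\kappa\,d_P(0,\gamma(0))}$-Lipschitz for the spherical distance, with $\kappa\geq0$. Then $h^+(\mu)\leq2+2\kappa$. If $\mu$ is carried by the suspension of an invariant circle, then $h^+(\mu)\leq2+\kappa$.
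\end{lem}

\begin{proof}
Put $q=2$ in the first case and $q=1$ in the second. For $\xi,\xi'$ in a compact fundamental domain of $\Gamma$, the uniformizations $\zeta\mapsto[\tau_\xi(\zeta),z]$ give
\[d_R([\xi,z],[\xi',z'])\leq C\bigl(e^R|\xi-\xi'|+e^{\kappa R}d_{\PP^1}(z,z')\bigr).\]
For fixed $\eps$, the support of $\mu$ is thus the union of $O(e^{(2+q\kappa)R})$ Borel sets of $d_R$-diameter less than $\eps$. Those of measure less than $R^{-2}e^{-(2+q\kappa)R}$ have total measure $O(R^{-2})$. The Borel--Cantelli lemma gives $h^+(\mu,x,\eps)\leq2+q\kappa$ almost everywhere.
\end{proof}

If $\rho$ is trivial and $\mu$ is the normalized area of one leaf, then $h_D(\mu)=0$ and $h^+(\mu)\leq2$. If $\rho$ is the inclusion $\Gamma\subset\Aut(\D)$, let $\mu$ be induced by a multiple of
\[\frac{1-|\xi|^2}{|z-\xi|^2}\,d\Area(\xi)\,|dz|\quad\text{on }\D\times\partial\D.\]
This harmonic measure is ergodic, since $\Gamma$ acts ergodically on the circle. The logarithm of the Poisson kernel has gradient of norm $1$, so $h_D(\mu)=1$. Lemma~\ref{lemupper} with $\kappa=1$ gives $h^+(\mu)\leq3$. In both cases, Theorem~\ref{mainthm} gives equality. This proves (1).

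\subsection{Optimality of the exponent}
Fix a surface $\Gamma_1\backslash\D$ of genus $2$, with standard generators $a_1,b_1,a_2,b_2$ of $\Gamma_1$. Killing $b_1$ and $b_2$ gives the free group on $a_1,a_2$. Fix also two loxodromic maps $\varphi_1,\varphi_2\in\Aut(\PP^1)$ without common fixed point. They have no common invariant probability measure. By weak compactness and lower semi-continuity of the total variation norm, there is $c>0$ such that
\begin{equation}\label{noinv}
\|(\varphi_1)_*\nu-\nu\|+\|(\varphi_2)_*\nu-\nu\|\geq c
\end{equation}
for every probability measure $\nu$ on $\PP^1$. The constants below do not depend on $n$.

For $n\geq3$, consider the graph made of two cycles of length $n$ with one common vertex $o$. Let $\Gamma_1$ act on the right on its $2n-1$ vertices as follows: $a_i$ rotates the $i$-th cycle by one step and fixes the remaining vertices, and $b_1,b_2$ act trivially. Let $\Gamma_n$ be the stabilizer of $o$ and $\Sigma_n=\Gamma_n\backslash\D$. A word representing $\gamma\in\Gamma_n$ traces a loop in the graph, whose homotopy class depends only on $\gamma$. Sending the two cycles to $\varphi_1$ and $\varphi_2$, we get a homomorphism $\rho_n\colon\Gamma_n\to\Aut(\PP^1)$ with $\rho_n(a_i^n)=\varphi_i$. Let $\mu_n$ be an ergodic harmonic measure of its suspension.

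If $\gamma\in\Gamma_n$ has word length $N$ in $\Gamma_1$, then $\rho_n(\gamma)$ is a product of at most $N/n$ maps $\varphi_i^{\pm1}$. As $N\leq Cd_P(0,\gamma(0))+C$, Lemma~\ref{lemupper} gives
\begin{equation}\label{upn}
h^+(\mu_n)\leq2+C/n.
\end{equation}
In particular, $h_D(\mu_n)\to0$ by Theorem~\ref{mainthm}.

We now bound $h_D(\mu_n)$ from below. The lift of $\mu_n$ to $\D\times\PP^1$ can be written $\Area(\Sigma_n)^{-1}f_z(\xi)\,d\Area(\xi)\,d\nu(z)$, with $f_z$ positive and harmonic. The measures $d\nu_\xi(z)=f_z(\xi)\,d\nu(z)$ satisfy $\nu_{\gamma(\xi)}=\rho_n(\gamma)_*\nu_\xi$. Their mass is a harmonic function on $\Sigma_n$, so they are probability measures. The function $u(\xi)=\int|\nabla f_z(\xi)|\,d\nu(z)$ descends to $\Sigma_n$, and
\[\int_{\Sigma_n}u\,d\Area=\Area(\Sigma_n)\int|\beta|\,d\mu_n\leq Cn\sqrt{h_D(\mu_n)}.\]

Let $D\Subset\D$ be an open disk containing $0$, $a_1(0)$ and $a_2(0)$. The mean value property for derivatives gives $|f(a_i(0))-f(0)|\leq C\int_D|\nabla f|\,d\Area$ for every harmonic function $f$ on $\D$. We apply this to $f_z\circ a_i^j$ for $0\leq j<n$, sum over $j$ and integrate in $z$. This yields
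\[\|(\varphi_i)_*\nu_0-\nu_0\|=\|\nu_{a_i^n(0)}-\nu_0\|\leq C\sum_{j=0}^{n-1}\int_{a_i^j(D)}u\,d\Area\leq C\int_{\Sigma_n}u\,d\Area.\]
For the last inequality, note that the cosets $\Gamma_na_i^j$ are distinct. So the disks $a_i^j(D)$ cover each point of $\Sigma_n$ no more often than $D$ covers its image in $\Gamma_1\backslash\D$.

With~\eqref{noinv}, we obtain $c\leq Cn\sqrt{h_D(\mu_n)}$. Hence $h_D(\mu_n)>0$, and~\eqref{upn} gives $h^+(\mu_n)\leq2+C\sqrt{h_D(\mu_n)}$. This proves (2).\qed

\begin{thebibliography}{99}

\bibitem{Bac1} F. Bacher, \emph{Hyperbolic entropy for harmonic measures on singular holomorphic foliations}, arXiv:2406.09793.

\bibitem{Bac2} F. Bacher, \emph{Hyperbolic foliated entropy of suspensions}, arXiv:2512.09528.

\bibitem{BK} M. Brin and A. Katok, \emph{On local entropy}, in Geometric Dynamics, Lecture Notes in Math. 1007, Springer, 1983, 30--38.

\bibitem{Bru} M. Brunella, \emph{Inexistence of invariant measures for generic rational differential equations in the complex domain}, Bol. Soc. Mat. Mexicana (3) 12 (2006), 43--49.

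\bibitem{Can} A. Candel, \emph{The harmonic measures of Lucy Garnett}, Adv. Math. 176 (2003), 187--247.

\bibitem{DDK} B. Deroin, C. Dupont and V. Kleptsyn, \emph{The dimension of harmonic currents on foliated complex surfaces}, arXiv:2503.09152.

\bibitem{DNS12} T.-C. Dinh, V.-A. Nguy\^en and N. Sibony, \emph{Heat equation and ergodic theorems for Riemann surface laminations}, Math. Ann. 354 (2012), 331--376.

\bibitem{DNSI} T.-C. Dinh, V.-A. Nguy\^en and N. Sibony, \emph{Entropy for hyperbolic Riemann surface laminations I}, in Frontiers in Complex Dynamics, Princeton Univ. Press, 2014; arXiv:1105.2307.

\bibitem{DNSII} T.-C. Dinh, V.-A. Nguy\^en and N. Sibony, \emph{Entropy for hyperbolic Riemann surface laminations II}, in Frontiers in Complex Dynamics, Princeton Univ. Press, 2014; arXiv:1109.4489.

\bibitem{Fal} K. J. Falconer, \emph{A capacity approach to box and packing dimensions of projections of sets and exceptional directions}, arXiv:1901.11014.

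\bibitem{FS} J. E. Forn\ae ss and N. Sibony, \emph{Riemann surface laminations with singularities}, J. Geom. Anal. 18 (2008), 400--442.

\bibitem{Fur} H. Furstenberg, \emph{Noncommuting random products}, Trans. Amer. Math. Soc. 108 (1963), 377--428.

\bibitem{Gar} L. Garnett, \emph{Foliations, the ergodic theorem and Brownian motion}, J. Funct. Anal. 51 (1983), 285--311.

\bibitem{GLW} \'E. Ghys, R. Langevin and P. Walczak, \emph{Entropie g\'eom\'etrique des feuilletages}, Acta Math. 160 (1988), 105--142.

\bibitem{Glu} A. Glutsyuk, \emph{Hyperbolicity of the leaves of a generic one-dimensional holomorphic foliation on a nonsingular projective algebraic variety}, Tr. Mat. Inst. Steklova 213 (1997), 90--111.

\bibitem{Kai} V. A. Kaimanovich, \emph{Brownian motion on foliations: entropy, invariant measures, mixing}, Funct. Anal. Appl. 22 (1988), 326--328.

\bibitem{Kau} R. Kaufman, \emph{On Hausdorff dimension of projections}, Mathematika 15 (1968), 153--155.

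\bibitem{Led} F. Ledrappier, \emph{Linear drift and entropy for regular covers}, Geom. Funct. Anal. 20 (2010), 710--725.

\bibitem{LN} A. Lins Neto, \emph{Uniformization and the Poincar\'e metric on the leaves of a foliation by curves}, Bol. Soc. Brasil. Mat. 31 (2000), 351--366.

\end{thebibliography}

\end{document}
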